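\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cheap}{cheap}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\poly}{poly}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\SB}{\textsc{Shift-Bribery}}
\newcommand{\pmax}{\psi^{\max}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\low}{\underline{s}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Exponent for Approximating Shift-Bribery}
\author{Claude}
\date{Autonomous unpublished manuscript}

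\begin{document}
\maketitle

\begin{abstract}
  The \SB{} problem asks for the cheapest way to make a given candidate
  win an election by paying voters to rank this candidate higher. For
  positional scoring rules, Faliszewski, Manurangsi, and Sornat gave an
  approximation scheme whose running time has exponent $O(1/\eps^2)$. We
  achieve a ratio below $1+\eps$ in time $n^{\lfloor 1/\eps\rfloor}$, where
  $n$ is the number of voters, up to a factor depending on $\eps$ and a
  fixed polynomial in the number of candidates and the bit length of the
  numbers. Under the Strong Exponential Time Hypothesis this exponent is
  exactly optimal, already for the Borda rule.
\end{abstract}

\section{Introduction}

We determine how quickly \SB{} can be approximated under positional
scoring rules. In this problem, due to Elkind et al.~\cite{EFS09}, each of
$n$ voters ranks $m$ candidates and names a price for every possible
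upward shift of a preferred candidate~$p$. We want to make $p$ a winner at
the lowest total price, denoted $\opt$. The problem models election
campaigns, and its optimum also serves as a measure of how close a losing
candidate came to winning~\cite{FST17}.

The problem is NP-hard for the Borda rule~\cite{EFS09}. Elkind et
al.~\cite{EFS09} gave a $2$-approximation algorithm for Borda, and Elkind
and Faliszewski~\cite{EF10} gave one for all scoring rules. Faliszewski,
Manurangsi, and Sornat~\cite{FMS21} then found a polynomial-time
approximation scheme (PTAS), which allows arbitrary prices and a separate
scoring vector for each voter. It runs in time $(mn)^{O(1/\eps^2)}$, and
we know of no faster scheme. At its core is an algorithm that finds a
solution of cost at most $(1+\eps)\opt+(1+1/\eps)\pmax$, where $\pmax$ is
the largest finite price. On the negative side, the parameterized hardness
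results of Bredereck et al.~\cite{BCFNN16} imply that the exponent of a
PTAS must grow as $\eps$ decreases, unless
$\mathrm{FPT}=\mathrm{W}[2]$. More recently, Kouteck\'y et
al.~\cite{KMVS26} studied the variant with divisible voters, which is
solvable by linear programming, and Bringmann et al.~\cite{BKW26} studied
the exponents of approximation schemes for the related vector knapsack
problem.

Our algorithms work in the full generality of~\cite{FMS21}. Below,
$\tilde O(\cdot)$ hides a polynomial of absolute constant degree in $m$,
$\log n$, and the bit length of the numbers, and a factor that depends only
on the accuracy parameters.

\begin{enumerate}
\item Our main result is that, for every integer $k\ge1$ and every
  $\delta>0$, the ratio $1+\frac1{k+1}+\delta$ can be achieved in time
  $\tilde O(n^k)$ (Theorem~\ref{thm:main}). This gives a PTAS with running
  time $\tilde O(n^{\lfloor1/\eps\rfloor})$ and ratio strictly below
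  $1+\eps$ (Corollary~\ref{cor:ptas}). We also give a simpler PTAS with
  running time $(mn)^{2/\eps+O(1)}$, in which no further function of $\eps$
  is hidden (Theorem~\ref{thm:simple}).

\item Under the Strong Exponential Time Hypothesis (SETH), for $k\ge2$ and
  $\zeta>0$, no algorithm with running time $n^{k-\zeta}m^{O(1)}$ achieves
  a ratio below $1+\frac1k$, even for Borda when all nonzero shifts cost
  one (Theorem~\ref{thm:seth}). So, for every $\eps\le\frac12$, the best
  exponent for a ratio below $1+\eps$ is exactly $\lfloor1/\eps\rfloor$.
  For example, every ratio above $\frac32$ is achievable in time nearly
  linear in $n$, whereas every ratio below $\frac32$ needs essentially
  quadratic time.

\item In time $\tilde O(n)$ we find solutions of cost at most
  $\opt+2\pmax$ (Theorem~\ref{thm:two}) and at most $(1+\delta)\opt+\pmax$
  (Theorem~\ref{thm:additive}). If each voter is either unbribable or
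  charges one for any shift, we reach $\opt+1$ in polynomial time
  (Theorem~\ref{thm:plusone}). For such prices, the additive guarantee
  in~\cite{FMS21} is $\opt+O(\sqrt{\opt})$.
\end{enumerate}

Like~\cite{FMS21}, we round a linear program, compensate for rounding
errors with extra points for $p$, and enumerate the most expensive voters.
The improvement comes from the rounding. The points lost by all the rivals
in one vote add up to the points that $p$ gains there. This is the
bounded-column-norm condition of Beck and Fiala~\cite{BF81}, and it lets us
use iterative relaxation, in the style of Singh and Lau~\cite{SL15} and
Kir\'aly et al.~\cite{KLS12}, to keep each rival's error within the effect
of a single voter. One additional bribe then repairs all the errors at
once. To get the exact exponent we also use color coding~\cite{AYZ95} and
the two-pass argument of Elkind and Faliszewski~\cite{EF10}. The lower
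bound combines a reduction of P\u{a}tra\c{s}cu and Williams~\cite{PW10}
with a variant of the \textsc{Set Cover} reduction of Bredereck et
al.~\cite{BCFNN16}.

\section{Preliminaries}

\paragraph{Elections and Scoring Rules.}
An election has $m$ candidates and a set $V$ of $n$ voters. Each voter $v$
has a ranking of the candidates and a scoring vector
$w^v_1\ge\dots\ge w^v_m$, and gives $w^v_j$ points to the candidate in
position $j$. All candidates with the highest total score are winners. For
the Borda rule, $w^v_j=m-j$.

\paragraph{Shift-Bribery.}
An instance $I$ consists of an election, a preferred candidate $p$, and a
nondecreasing price function $\psi_v$ for each voter $v$, with
$\psi_v(0)=0$. Here $\psi_v(s)$ is the price, possibly infinite, of moving
$p$ up by $s$ positions in $v$'s ranking. We call the shifts of finite
price the \emph{levels} of $v$. We write $\lev_v(b)$ for the highest level
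of $v$ with price at most $b$, and $\pmax$ for the largest finite price. A
\emph{shift action} $\bs=(s_v)_{v\in V}$ selects a level for each voter.
It \emph{pays} $\psi_v(s_v)$ to $v$, and $\cost(\bs)$ is the sum of these
payments. It is \emph{successful} if it makes $p$ a winner, and $\opt$ is
the least cost of a successful shift action.

Prices are \emph{$(1,\infty)$-all-or-nothing} if each voter charges either
$1$ for all nonzero shifts or $\infty$ for all of them. They are
\emph{uniform-all-or-nothing} if every voter is of the first kind.

\paragraph{Gains and Losses.}
The candidates other than $p$ are the \emph{rivals}. At level $s$ of voter
$v$, let $g_v(s)$ be the number of points that $p$ gains and let
$\ell_{v,c}(s)$ be the number that rival $c$ loses. These are nondecreasing
in $s$. A voter always hands out the same total number of points, so
\begin{equation}\label{eq:conserve}
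  g_v(s)=\sum_{c\neq p}\ell_{v,c}(s).
\end{equation}
We put $G(\bs)=\sum_v g_v(s_v)$, $L_c(\bs)=\sum_v\ell_{v,c}(s_v)$, and
$T_c=G+L_c$. Let $D_c$ be the \emph{lead} of $c$, that is, the initial
score of $c$ minus that of $p$. Then $\bs$ is successful if and only if
$T_c(\bs)\ge D_c$ for every rival $c$. In particular, raising levels
preserves success.

\paragraph{Running Times.}
Finite prices and scoring entries are integers of absolute value at most
$W$, where $W\ge2$. (Rational inputs can be scaled first, which keeps their
size polynomial.) We put $\lambda=m+\lceil\log_2(nW)\rceil$, and $\poly$
always denotes a polynomial of absolute constant degree. All our algorithms
are deterministic. To \emph{guess} something means to try all the
possibilities and return the cheapest successful shift action found. We
can detect $\opt=\infty$ by trying the highest levels, and solve the case
$\opt=0$ by trying the levels $\lev_v(0)$. Thus we assume that
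$1\le\opt\le nW$.

\paragraph{Linear Programming.}
A \emph{fractional shift action} $x$ has weights $x_{v,s}\ge0$ with
$\sum_s x_{v,s}=1$ for each $v$. Its \emph{support} is the set of pairs
$(v,s)$ with positive weight. A voter is \emph{fractional} if the support
contains two or more of its levels, and is \emph{integral} otherwise. We
extend $G$, $L_c$, $T_c$, and $\cost$ linearly. The following lemma is
proved by standard methods in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
  Suppose that each of $n$ voters has a nonempty list of at most $m$
  options, and that option $s$ of voter $v$ has a cost
  $\kappa_{v,s}\in\mathbb Z$ and a vector $a_{v,s}\in\mathbb Z^d$. Let
  $b\in\mathbb Z^d$, and let all these integers be at most $M$ in absolute
  value. Put $\Lambda=m+d+\log(2nM)$. In time $n\poly(\Lambda)$ we can
  decide whether the program
  \[
    \min\sum_{v,s}\kappa_{v,s}x_{v,s}\quad\text{s.t.}\quad
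    \sum_{v,s}x_{v,s}a_{v,s}\ge b,\qquad
    \sum_s x_{v,s}=1\ \text{ for all }v,\qquad x\ge0
  \]
  is feasible and, if so, find an optimal solution with at most $d$
  fractional voters and with entries of $\poly(\Lambda)$ bits.
\end{lemma}

\section{Algorithms with Additive Error}

In this section we develop the rounding procedure and derive three additive
guarantees from it. The procedure preserves some information about the
expensive part of a solution, which we describe as follows.

\begin{definition}\label{def:template}
  A \emph{template} is a partition of $V$ into groups $P_1,\dots,P_r$,
  together with numbers $0\le\theta_i\le\beta_i$ and an integer
  \emph{quota} $q_i\ge0$ for each group. We put $\theta=\max_i\theta_i$.

  For $v\in P_i$, let $h_v=\lev_v(\theta_i)$ and $\sigma_v=\lev_v(\beta_i)$.
  The levels $0,\dots,h_v$ are \emph{cheap}. If $\sigma_v>h_v$, then $v$ is
  \emph{eligible}, $\sigma_v$ is its \emph{special} level, and
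  $g_v(\sigma_v)-g_v(h_v)$ is its \emph{jump}.

  For a fractional shift action $x$, let $y_v(x)$ be the weight of the
  special level of $v$, or $0$ if $v$ is not eligible. We say that $x$
  \emph{fits} the template if it uses only cheap and special levels and
  $\sum_{v\in P_i}y_v(x)=q_i$ for all $i$. We put
  $\cheap(x)=\sum_v\sum_{s\le h_v}\psi_v(s)x_{v,s}$.
\end{definition}

\subsection{Rounding Fractional Shift Actions}

The idea is to protect the value $L_c$ of a rival $c$ only while a large
part of it could still be lost in the rounding. By~\eqref{eq:conserve},
there are fewer such rivals than there are degrees of freedom, so we can
keep moving towards an integral point.

\begin{lemma}\label{lem:round}
  Let $x^0$ be a fractional shift action that fits a template. Let
  $\Gamma\ge0$ be at least the jump of every voter with $0<y_v(x^0)<1$.
  We can compute a shift action $\bz$ that fits the template, has
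  $y_v(\bz)=0$ whenever $y_v(x^0)=0$, and satisfies
  \[
    T_c(\bz)\ge T_c(x^0)-\Gamma\ \text{ for all rivals }c,\qquad
    \cheap(\bz)\le\cheap(x^0)+2\theta+\sum_i q_i\theta_i .
  \]
  Apart from copying the integral voters, the running time is polynomial in
  $\lambda$, the number of fractional voters, and the bit length of the
  weights.
\end{lemma}

\begin{proof}
  Voters that are integral in $x^0$ keep their levels. We remove them and
  reduce the quotas accordingly, so the quotas remain integers. The
  algorithm has a preparatory step and three phases.

  \emph{Preparation.} List the pairs $(v,s)$ in the support with $s<h_v$ in
  nonincreasing order of their \emph{value} $g_v(h_v)-g_v(s)$. Going
  through the list, move weight from $(v,s)$ to $(v,h_v)$ until a total
  weight of one has been moved or the list is exhausted. Call the result
  $x^1$. Let $\rho$ be the largest value of a listed pair that still has
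  positive weight, or $0$ if there is none. If there is such a pair, then a
  full unit of weight was moved from pairs of value at least $\rho$. Hence
  \begin{equation}\label{eq:prep}
    G(x^1)\ge G(x^0)+\rho,\qquad L_c(x^1)\ge L_c(x^0),\qquad
    \cheap(x^1)\le\cheap(x^0)+\theta .
  \end{equation}
  The values $y_v$ have not changed. Put $\gamma=\rho+\Gamma$. By the
  choice of $\rho$ and $\Gamma$,
  \begin{equation}\label{eq:spread}
    g_v(s')-g_v(s)\le\gamma\quad\text{whenever $(v,s)$ and $(v,s')$ are in
    the support of $x^1$.}
  \end{equation}

  \emph{Invariants.} We now modify a current point $x$, starting from
  $x^1$. It always fits the template, its support only shrinks, and $G(x)$
  never decreases. Let $\low_v$ be the lowest level of $v$ in the current
  support. The \emph{risk} of a rival $c$ is
  \[
    L_c(x)-\sum_v\ell_{v,c}(\low_v)\ \ge\ 0 .
  \]
  Initially all rivals are \emph{active}. Before each move we permanently
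  deactivate every rival whose risk is at most $\gamma$. No move will
  decrease $L_c$ for an active $c$. Once $c$ is deactivated, $L_c$ can drop
  by at most $\gamma$ in total, because the levels $\low_v$ never decrease.
  So at all times
  \begin{equation}\label{eq:inv}
    G(x)\ge G(x^1),\qquad L_c(x)\ge L_c(x^1)-\gamma\ \text{ for all rivals }c.
  \end{equation}

  \emph{Degrees of freedom.} Let $A$ be the set of active rivals. Let $a_v$
  be the number of cheap levels of $v$ in the support, and let $e_v<1$ be
  the total weight of those among them that lie above $\low_v$. Put
  \[
    \Phi=\sum_{v:\,a_v\ge2}(a_v-1-e_v),
  \]
  and note that each term is positive. Let $Z$ be the linear space of
  vectors that vanish outside the support of $x$, sum to zero over the
  levels of each voter, and sum to zero over the special levels of each
  group. A nonzero $\Delta\in Z$ has a negative entry. To \emph{move along}
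  $\Delta$ means to replace $x$ by $x+t\Delta$ for the largest $t$ that
  keeps all weights nonnegative. The new point fits the template and has a
  smaller support.

  \begin{claim}\label{claim:dim}
    If $x$ is not integral and every active rival has risk above $\gamma$,
    then $\dim Z>|A|+\Phi$.
  \end{claim}
  \begin{proof}
    Let $\mu=\sum_v(1-x_{v,\low_v})$, which is positive.
    By~\eqref{eq:conserve} and~\eqref{eq:spread}, the risks of all the
    rivals add up to
    \[
      \sum_v\sum_s x_{v,s}\bigl(g_v(s)-g_v(\low_v)\bigr)\le\gamma\mu .
    \]
    If $A\ne\emptyset$, this gives $\gamma|A|<\gamma\mu$. So $|A|<\mu$,
    whether or not $A$ is empty.

    Let $F$ be the set of voters with $0<y_v<1$, and let $r'$ be the number
    of groups that meet $F$. We have $\mu=\sum_{v\in F}y_v+\sum_v e_v$. The
    equations of the voters leave a space of dimension
    $\sum_{v:a_v\ge2}(a_v-1)+|F|$. They also imply the equation of every
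    group disjoint from $F$, so the groups reduce the dimension by at most
    $r'$. If $P_i$ meets $F$, then $\sum_{v\in F\cap P_i}(1-y_v)$ is a
    positive integer, since $q_i$ is an integer. Therefore
    $|F|-r'\ge\sum_{v\in F}y_v$, and
    \[
      \dim Z\ge\sum_{v:\,a_v\ge2}(a_v-1)+\sum_{v\in F}y_v
      =\Phi+\mu>\Phi+|A|.\qedhere
    \]
  \end{proof}

  \emph{Phase 1.} While $\Phi\ge1$, Claim~\ref{claim:dim} gives
  $\dim Z>|A|+1$. So there is a nonzero $\Delta\in Z$ that preserves $G$
  and all $L_c$ with $c\in A$. We choose its sign so that $\cheap$ does not
  increase, and move along it.

  \emph{Phase 2.} Now $\Phi<1$, so $a_v\le2$ for all $v$, and
  \[
    \sum_{v:\,a_v=2}x_{v,\low_v}\le\sum_{v:\,a_v=2}(1-e_v)=\Phi<1 .
  \]
  For each voter with $a_v=2$, we move all the weight of the lower cheap
  level to the higher one. This increases $\cheap$ by at most $\theta$, and
  decreases neither $G$ nor any $L_c$. Call the result $x^2$.

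  \emph{Phase 3.} While $x$ is not integral, Claim~\ref{claim:dim} gives
  $\dim Z>|A|$. So there is a nonzero $\Delta\in Z$ that preserves all
  $L_c$ with $c\in A$. We choose its sign so that $G$ does not decrease,
  and move along it. The final integral point is $\bz$.

  In $x^2$, a voter $v\in P_i$ either has no cheap level in the support, or
  has exactly one, with weight $1-y_v(x^2)$ and price at most $\theta_i$.
  So Phase~3 increases the contribution of $v$ to $\cheap$ by at most
  $y_v(x^2)\theta_i$, and increases $\cheap$ by at most
  $\sum_i q_i\theta_i$. Together with~\eqref{eq:prep} and Phase~2, this
  proves the bound on $\cheap(\bz)$. By~\eqref{eq:prep} and~\eqref{eq:inv},
  \[
    T_c(\bz)\ge G(x^0)+\rho+L_c(x^0)-\gamma=T_c(x^0)-\Gamma .
  \]
  No special level ever enters the support, so $y_v(x^0)=0$ implies
  $y_v(\bz)=0$.

  Finally, each move shrinks the support, so there are polynomially many
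  moves. Each $\Delta$ solves an integer linear system whose coefficients
  do not depend on the weights, so we can take it to be integral and of
  polynomial bit length. A move multiplies a common denominator of the
  weights by the absolute value of one entry of $\Delta$. Thus all numbers
  have polynomial bit length.
\end{proof}

\begin{theorem}\label{thm:two}
  In time $n\poly(\lambda)$ we can find a successful shift action of cost
  at most $\opt+2\pmax$.
\end{theorem}

\begin{proof}
  Use Lemma~\ref{lem:lp} to minimize $\cost(x)$ subject to $T_c(x)\ge D_c$
  for all rivals $c$. The minimum is at most $\opt$, and the solution has
  fewer than $m$ fractional voters. It fits the template with a single
  group, $\theta_1=\beta_1=\pmax$, and $q_1=0$, in which all levels are
  cheap. Apply Lemma~\ref{lem:round} with $\Gamma=0$.
\end{proof}

For this linear program the constant $2$ is best possible. Take $N\ge3$
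rivals and $N$ voters with scoring vector $(N,0,\dots,0)$, where the $i$-th
voter ranks the $i$-th rival first and $p$ second, and charges $1$ for the
shift. Add an unbribable voter who brings every lead to $(N-1)^2$. Then
$\opt=N-1$. However, giving each shift the weight $(N-1)^2/(N^2+N)$ is
feasible and costs $N-3+\frac{4}{N+1}$. We use quotas to get past this gap.

\subsection{Keeping One Voter in Reserve}

To repair the error $\Gamma$ in Lemma~\ref{lem:round}, we set aside the
voter with the largest jump among those whose special level the target
solution does not use. We bribe this voter after the rounding.

\begin{lemma}\label{lem:template}
  Suppose that we are given a template with $r$ groups and total quota $q$,
  and that some successful shift action $\bs^*$ fits it. In time
  $(q+1)\,n\poly(\lambda+r)$ we can find a successful shift action of cost
  at most
  \[
    \cheap(\bs^*)+\sum_i q_i(\beta_i+\theta_i)+2\theta+\pmax .
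  \]
\end{lemma}

\begin{proof}
  Let $u_1,\dots,u_N$ be the eligible voters in nonincreasing order of
  jumps. The algorithm is as follows.
  \begin{enumerate}
  \item Guess the largest $j\ge0$ such that $\bs^*$ uses the special levels
    of all of $u_1,\dots,u_j$. Note that $j\le q$.
  \item Allow $u_1,\dots,u_j$ only their special levels, allow $u_{j+1}$
    (if $j<N$) only its cheap levels, and allow all other voters their
    cheap and special levels. Using Lemma~\ref{lem:lp}, minimize
    $\cheap(x)$ subject to
    \[
      T_c(x)\ge D_c\ \text{ for all rivals }c,\qquad
      \sum_{v\in P_i}y_v(x)=q_i\ \text{ for all }i .
    \]
  \item Let $\Gamma$ be the jump of $u_{j+1}$, or $0$ if $j=N$. Round the
    solution by Lemma~\ref{lem:round}, obtaining $\bz$.
  \item If $j<N$, raise $u_{j+1}$ to its special level.
  \end{enumerate}
  For the right guess, $\bs^*$ is feasible in Step~2, so the minimum is at
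  most $\cheap(\bs^*)$. The solution has at most $m-1+2r$ fractional
  voters, which gives the running time. Only $u_{j+2},\dots,u_N$ can have
  $0<y_v<1$, so $\Gamma$ is a valid choice in Step~3, and
  $T_c(\bz)\ge D_c-\Gamma$ for all $c$. If $j<N$, then $u_{j+1}$ is at a
  cheap level in $\bz$, so Step~4 increases $G$ by at least $\Gamma$. Thus
  the output is successful. The special levels in $\bz$ cost at most
  $\sum_i q_i\beta_i$, Step~4 costs at most $\pmax$, and
  Lemma~\ref{lem:round} bounds the rest.
\end{proof}

\begin{theorem}\label{thm:plusone}
  For $(1,\infty)$-all-or-nothing prices, we can find a successful shift
  action of cost at most $\opt+1$ in polynomial time.
\end{theorem}

\begin{proof}
  Guess $\opt\le n$ and take the template with one group, $\theta_1=0$,
  $\beta_1=1$, and $q_1=\opt$. An optimal shift action that moves $p$ to
  the top of each bribed vote fits it. Apply Lemma~\ref{lem:template}.
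\end{proof}

\subsection{Arbitrary Prices}

For arbitrary prices we find a suitable template by color coding. We use
the following fact (\cite{AYZ95}; see also~\cite[Section~5.6]{CFK15}). For
all $n$ and $t$, one can construct in time $t^{O(1)}n\log(2n)$ a family of
$t^{O(1)}\log(2n)$ maps from an $n$-element set to $\{1,\dots,t^2\}$, such
that each subset of size at most $t$ is mapped injectively by some member
of the family.

\begin{theorem}\label{thm:additive}
  Given $0<\delta\le\frac12$, in time $(1/\delta)^{O(1/\delta)}\,
  n\poly(\lambda)$ we can find a successful shift action of cost at most
  $(1+\delta)\opt+\pmax$.
\end{theorem}

\begin{proof}
  Let $K=\lceil8/\delta\rceil$, and guess a power of two $B$ with
  $\opt\le B<2\opt$. Fix an optimal shift action $\bs$. Call a voter
  \emph{large} if $\bs$ pays it more than $B/K$, and \emph{visible} if
  $\bs$ pays it more than $B/K^2$. There are $q\le K$ large voters, with
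  payments $b_1,\dots,b_q$, and at most $K^2$ visible voters.

  From the above family with $t=K^2$, guess a coloring of $V$ with $K^4$
  colors that is injective on the visible voters. Guess $q$ and, for each
  $i\le q$, the color of the $i$-th large voter and the number $\beta_i$
  obtained by rounding $b_i$ up to a multiple of $B/K^2$. Altogether there
  are $K^{O(K)}\poly(\lambda)$ guesses.

  For $i\le q$, let $P_i$ be the color class of the $i$-th large voter, and
  put $\theta_i=B/K^2$ and $q_i=1$. All other voters form the group
  $P_{q+1}$, with $\theta_{q+1}=\beta_{q+1}=B/K$ and $q_{q+1}=0$. For
  $i\le q$, the only visible voter in $P_i$ is the large one, and $P_{q+1}$
  contains no large voters. So every voter that is not large has a cheap
  level in $\bs$. Each large voter $v$ has $h_v<s_v\le\sigma_v$. Raising
  the large voters to their special levels therefore gives a successful
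  shift action $\bs^*$ that fits the template, with
  $\cheap(\bs^*)=\opt-\sum_i b_i$. Lemma~\ref{lem:template} yields a
  successful shift action of cost at most
  \[
    \opt-\sum_{i\le q}b_i+\sum_{i\le q}\Bigl(b_i+\frac{2B}{K^2}\Bigr)
    +\frac{2B}{K}+\pmax
    \le\opt+\frac{4B}{K}+\pmax\le(1+\delta)\opt+\pmax.\qedhere
  \]
\end{proof}

\section{Approximation Schemes}

We now turn the additive guarantees into multiplicative ones.

\subsection{A Simple PTAS}

The enumeration step of~\cite{FMS21}, combined with
Theorem~\ref{thm:two}, already makes the exponent linear in $1/\eps$.

\begin{theorem}\label{thm:simple}
  Given $\eps>0$, in time $(mn)^{\lceil2/\eps\rceil}\,n\poly(\lambda)$ we
  can find a successful shift action of cost at most $(1+\eps)\opt$.
\end{theorem}

\begin{proof}
  Let $q=\lceil2/\eps\rceil$. If $n\le q$, we try all shift actions.
  Otherwise we guess the $q$ best-paid voters in an optimal shift action,
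  together with their levels. The smallest of their payments is some
  $b\le\opt/q$. We apply these shifts, forbid further shifts in these
  votes, and forbid all other levels of price above $b$. The rest of the
  optimal action is successful in the resulting instance, so
  Theorem~\ref{thm:two} gives total cost at most $\opt+2b\le(1+\eps)\opt$.
\end{proof}

\subsection{Solutions with One Expensive Voter}

With Theorem~\ref{thm:additive} in place of Theorem~\ref{thm:two}, the same
argument gives exponent $1/\eps+O(1)$. To get the exact exponent we need a
second subroutine, for solutions in which one voter receives most of the
money. We start with a version of the two-pass argument of Elkind and
Faliszewski~\cite{EF10} that runs in nearly linear time.

\begin{lemma}\label{lem:universal}
  Given $R\ge0$ and $0<\eta\le1$, in time $n\poly(\lambda/\eta)$ we can
  find a shift action $\bz$ of cost at most $2(1+\eta)R$ such that
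  $T_c(\bz)\ge T_c(\bt)$ for all rivals $c$ and all shift actions $\bt$ of
  cost at most $R$.
\end{lemma}

\begin{proof}
  We first find a shift action $\ba$ of cost at most $(1+\eta)R$ with
  $G(\ba)\ge G(\bt)$ for all $\bt$ of cost at most $R$. Place the voters at
  the leaves of a binary tree of height $H=\lceil\log_2n\rceil$, and let
  $\xi=\eta/(2H+2)$. Divide the costs into the classes $\{0\}$ and
  $[(1+\xi)^j,(1+\xi)^{j+1})$ for $j\ge0$. Only $\poly(\lambda/\eta)$
  classes can occur. At each node we store a list of shift actions for the
  voters below it. At a leaf we consider all the levels, and at an inner
  node we consider all combinations of entries from the children's lists,
  represented by pointers. From each cost class we keep one action with the
  largest gain. By induction, for every $\bt$ the root stores an action
  with gain at least $G(\bt)$ and cost at most
  $(1+\xi)^{H+1}\cost(\bt)\le(1+\eta)\cost(\bt)$. We let $\ba$ have the
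  largest gain among the stored actions of cost at most $(1+\eta)R$.

  Next we apply $\ba$ and run the same procedure again, with the residual
  prices $\psi_v(a_v+s)-\psi_v(a_v)$. Let $\bz$ be the combined action. Its
  cost is at most $2(1+\eta)R$.

  Let $\bt$ have cost at most $R$, let $\ba\vee\bt$ be the coordinatewise
  maximum, and put $E=G(\ba\vee\bt)-G(\ba)$. Going from $\ba$ to
  $\ba\vee\bt$ has residual cost at most $R$, so
  $G(\bz)\ge G(\ba)+E\ge G(\bt)+E$. By~\eqref{eq:conserve}, no rival loses
  more than $E$ points on the way from $\ba$ to $\ba\vee\bt$. Hence
  $L_c(\bz)\ge L_c(\ba)\ge L_c(\ba\vee\bt)-E\ge L_c(\bt)-E$. Adding the two
  inequalities completes the proof.
\end{proof}

We could now guess the expensive voter and apply
Lemma~\ref{lem:universal} to the others, but this would take quadratic
time. The next lemma shows that one computation can serve almost all the
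guesses.

\begin{lemma}\label{lem:dominant}
  Given $0<\delta\le1$, in time $n\poly(\lambda/\delta)$ we can find a
  successful shift action whose cost is at most
  \[
    \psi_u(s_u)+(2+\delta)\sum_{v\ne u}\psi_v(s_v)
  \]
  for every successful shift action $\bs$ and every voter $u$.
\end{lemma}

\begin{proof}
  Fix $\bs$ and $u$, and let $R^*=\sum_{v\ne u}\psi_v(s_v)$. Put
  $\eta=1/\lceil14/\delta\rceil$. The algorithm is as follows.
  \begin{enumerate}
  \item Guess $R$, equal to zero or to a power of $1+\eta$, with
    $R^*\le R\le(1+\eta)R^*$. Put $h_v=\lev_v(\eta R)$.
  \item Compute $\bz$ by Lemma~\ref{lem:universal} with budget $(1+\eta)R$.
    Let $X=\{v:z_v>h_v\}$.
  \item For $v\in X$, compute $\bz^v$ by Lemma~\ref{lem:universal} with
    budget $R$, forbidding all shifts in the vote of $v$. For $v\notin X$,
    let $\bz^v$ stand for $\bz$.
  \item For each voter $v$ and each level $s$ of $v$, test the action
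    obtained from $\bz^v$ by raising $v$ to level $s$ (if it is below $s$).
    Return the cheapest successful one.
  \end{enumerate}
  The cost of $\bz$ is at most $2(1+\eta)^2R\le8R$, and each voter in $X$
  is paid more than $\eta R$. So $|X|\le8/\eta$. Once the costs and the
  values $T_c$ of these at most $|X|+1$ actions are known, each test takes
  time $\poly(\lambda)$. This gives the running time.

  Consider the test for $u$ and $s_u$. The tested action costs at most
  $\psi_u(s_u)+2(1+\eta)^3R^*$, and $2(1+\eta)^3\le2+14\eta\le2+\delta$. It
  remains to show that it is successful.

  If $u\in X$, let $\bt$ be $\bs$ with $u$ lowered to level $0$. Then
  $T_c(\bz^u)\ge T_c(\bt)$ for all $c$, and raising $u$ from $0$ to $s_u$
  adds the same amount to both sides.

  If $u\notin X$, let $\bt$ be $\bs$ with $u$ lowered to level
  $\min\{s_u,h_u\}$. Then $\cost(\bt)\le(1+\eta)R$, so
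  $T_c(\bz)\ge T_c(\bt)$ for all $c$. If $s_u\le h_u$, then $\bt=\bs$ and
  $\bz$ is already successful. Otherwise, since $z_u\le h_u$, raising $u$
  from $z_u$ to $s_u$ adds at least $T_c(\bs)-T_c(\bt)$ to $T_c(\bz)$.
\end{proof}

\subsection{The Final PTAS}

We guess only the $k-1$ best-paid voters. If the next payment is small,
then Theorem~\ref{thm:additive} has a small additive error. If it is large,
then little money is left for the remaining voters, and
Lemma~\ref{lem:dominant} applies.

\begin{theorem}\label{thm:main}
  There is an algorithm that takes an integer $k\ge1$, a number
  $0<\delta\le\frac12$, and a \SB{} instance with arbitrary prices and a
  scoring vector for each voter, and outputs a successful shift action of
  cost at most
  \[
    \Bigl(1+\frac1{k+1}+\delta\Bigr)\opt .
  \]
  Its running time is
  $(k/\delta)^{O(k)}(1/\delta)^{O(1/\delta)}\cdot n^k\poly(\lambda)$.
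\end{theorem}

\begin{proof}
  By adding unbribable voters with all-zero scoring vectors, we may assume
  that $n\ge k$. Put $\eta=1/\lceil5/\delta\rceil$. Fix an optimal shift
  action, and number the voters $v_1,\dots,v_n$ so that its payments
  satisfy $b_1\ge\dots\ge b_n$. The algorithm is as follows.
  \begin{enumerate}
  \item Guess a power of two $B$ with $\opt\le B<2\opt$. Guess
    $v_1,\dots,v_{k-1}$, and guess the numbers $\hat b_1,\dots,\hat b_k$
    obtained by rounding $b_1,\dots,b_k$ up to multiples of $\eta B/k$.
  \item For each $i<k$, raise $v_i$ to level $\lev_{v_i}(\hat b_i)$ and
    forbid further shifts in this vote. For all other voters, forbid the
    levels of price above $\hat b_k$. Call the resulting instance $I'$.
  \item Run the algorithms from Theorem~\ref{thm:additive} and
    Lemma~\ref{lem:dominant} on $I'$, both with accuracy $\eta$. Combine
    the cheaper output with the shifts from Step~2.
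  \end{enumerate}
  There are $O(\lambda)\,n^{k-1}(k/\eta+1)^k$ guesses, which gives the
  running time. For the right guess, Step~2 costs at most
  $\sum_{i<k}b_i+\eta B$. The optimal action restricted to
  $v_k,\dots,v_n$ is successful for $I'$, and the largest finite price in
  $I'$ is at most $b_k+\eta B$.

  If $b_k\le\opt/(k+1)$, then by Theorem~\ref{thm:additive} the total cost
  is at most
  \[
    \sum_{i<k}b_i+\eta B+(1+\eta)\sum_{i\ge k}b_i+b_k+\eta B
    \le\Bigl(1+\frac1{k+1}+5\eta\Bigr)\opt .
  \]
  Otherwise each of $b_1,\dots,b_k$ exceeds $\opt/(k+1)$, so
  $R^*=\sum_{i>k}b_i<\opt/(k+1)$. By Lemma~\ref{lem:dominant} with $u=v_k$,
  the total cost is at most
  \[
    \sum_{i<k}b_i+\eta B+b_k+(2+\eta)R^*
    =\opt+(1+\eta)R^*+\eta B
    \le\Bigl(1+\frac1{k+1}+3\eta\Bigr)\opt .
  \]
  Since $5\eta\le\delta$, the theorem follows.
\end{proof}

Taking $k=\lfloor1/\eps\rfloor$ and
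$\delta=\frac12\bigl(\eps-\frac1{k+1}\bigr)>0$ gives the following.

\begin{corollary}\label{cor:ptas}
  There is a function $f$ such that, for every $0<\eps\le1$, we can find a
  successful shift action of cost strictly less than $(1+\eps)\opt$ in time
  $f(\eps)\cdot n^{\lfloor1/\eps\rfloor}\poly(\lambda)$.
\end{corollary}

This $f(\eps)$ grows without bound as $\eps$ approaches a number
$\frac1{k+1}$ from above. The choice $k=\lceil1/\eps\rceil$,
$\delta=\frac1{k(k+1)}$ avoids this, and gives ratio $1+\eps$ in time
$(2/\eps)^{O(1/\eps^2)}\,n^{\lceil1/\eps\rceil}\poly(\lambda)$.

\section{Hardness for the Borda Rule}

We now show that the exponent in Corollary~\ref{cor:ptas} is optimal.
SETH~\cite{IP01} states that for every $\zeta>0$ there is a clause width
for which satisfiability of CNF formulas with $\nu$ variables cannot be
decided in time $O(2^{(1-\zeta)\nu})$.

\begin{theorem}\label{thm:seth}
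  Assume SETH, and let $k\ge2$ be an integer and $\zeta>0$. No algorithm
  with running time $n^{k-\zeta}m^{O(1)}$ finds a successful shift action
  of cost less than $(1+\frac1k)\opt$ for every Borda instance with
  uniform-all-or-nothing prices and $\opt>0$.
\end{theorem}

For these instances we can take $W=m$, so the theorem also excludes running
time $n^{k-\zeta}\poly(\lambda)$. Bredereck et al.~\cite{BCFNN16} reduced
\textsc{Set Cover} to \SB{} under Borda. We give a version of such a
reduction in which the prices are uniform, the number of voters is linear
in the number of sets, and the number of candidates does not depend on it.

\begin{lemma}\label{lem:reduction}
  Given $k\ge1$ and a list of $N\ge k$ subsets of a $d$-element set $U$,
  where $d\ge1$, we can construct in time $N\poly(d+k+\log N)$ a Borda
  instance with uniform-all-or-nothing prices, $m=O(d+k)$ candidates,
  $n\le N\poly(d+k)$ voters, and $0<\opt<\infty$, such that $\opt\le k$ if
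  and only if some $k$ of the sets cover $U$.
\end{lemma}

\begin{proof}
  Let $r=d+k+1$. The candidates are $p$, the elements of $U$, and a set $Q$
  of $r$ dummies. Under Borda, a vote adds to the lead $D_c$ the position
  of $p$ minus the position of $c$. There are two kinds of voters.
  \begin{enumerate}
  \item For each set $S$ in the list there is a \emph{set voter}, who ranks
    the members of $S$ and some $r-|S|$ dummies above $p$, and everyone
    else below $p$. These voters together give each rival a lead of
    absolute value at most $Nm$.

  \item \emph{Auxiliary voters} adjust the leads. Fix $t\in Q$ and an order
    $\langle Q'\rangle$ of $Q\setminus\{t\}$. For $e\in U$, let
    $\langle U_e\rangle$ be an order of $U\setminus\{e\}$ and let
    $\overleftarrow{\langle U_e\rangle}$ be its reverse. A \emph{plus pair}
    for $e$ consists of the votes
    \[
      e\succ t\succ\langle U_e\rangle\succ p\succ\langle Q'\rangle
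      \quad\text{and}\quad
      p\succ\overleftarrow{\langle U_e\rangle}\succ e\succ t\succ\langle Q'\rangle,
    \]
    and a \emph{minus pair} for $e$ consists of the votes
    \[
      e\succ\langle U_e\rangle\succ p\succ t\succ\langle Q'\rangle
      \quad\text{and}\quad
      p\succ\overleftarrow{\langle U_e\rangle}\succ t\succ e\succ\langle Q'\rangle.
    \]
    The plus pair changes $D_e$ by $(d+1)-d=1$, and the minus pair changes
    it by $d-(d+1)=-1$. Both change the lead of the $i$-th member of
    $\langle U_e\rangle$ by $(d-i)-(d-i)=0$, and both lower the lead of
    every dummy by at least one. We add at most $d(Nm+kr+1)$ pairs so that
    $D_e=kr+1$ for all $e\in U$. Then we add $Nm$ plus pairs and $Nm$ minus
    pairs for one fixed element, after which every dummy has lead at most
    zero.
  \end{enumerate}
  Every nonzero shift costs one. Bribing a set voter gains $p$ at most $r$
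  points, and bribing an auxiliary voter gains at most $d+1=r-k$. Clearly
  $0<\opt<\infty$.

  (Completeness) Suppose that $k$ sets cover $U$, and move $p$ to the top
  of the corresponding votes. Then $G=kr$ and $L_e\ge1$ for all $e\in U$,
  so $p$ is a winner.

  (Soundness) Suppose that a successful shift action bribes at most $k$
  voters. Then $L_e\le k$ for all $e\in U$, so $G\ge kr+1-k$. If fewer than
  $k$ set voters were bribed, we would have $G\le(k-1)r+(r-k)=kr-k$. So
  the bribed voters are exactly $k$ set voters. Now $G\le kr$ forces
  $L_e\ge1$ for all $e\in U$, which means that their sets cover $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
  We may assume that $\zeta\le1$. Take a CNF formula of constant width with
  $\nu$ variables, and hence with $\nu^{O(1)}$ distinct clauses. As
  in~\cite{PW10}, split the variables into $k$ parts of size at most
  $\lceil\nu/k\rceil$. Let $U$ consist of the clauses and the $k$ parts.
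  For each part and each assignment to its variables, form a set consisting
  of that part and the clauses satisfied by the assignment. There are
  $N=O(2^{\nu/k})$ sets, and $k$ of them cover $U$ if and only if the
  formula is satisfiable.

  Lemma~\ref{lem:reduction} gives an instance with
  $n\le2^{\nu/k}\nu^{O(1)}$ and $m\le\nu^{O(1)}$. If the formula is
  satisfiable, then $\opt\le k$, and an algorithm as in the theorem returns
  a successful shift action of cost less than $k+1$. If it is not
  satisfiable, no such action exists. So we decide satisfiability in time
  $2^{(1-\zeta/k)\nu}\nu^{O(1)}$ for every clause width, contrary to SETH.
\end{proof}

Lemma~\ref{lem:reduction} also shows that the additive terms in
Theorems~\ref{thm:plusone} and~\ref{thm:additive} are optimal. For the
former, an exact polynomial-time algorithm would solve \textsc{Set Cover}.
For the latter, suppose that for some $\alpha<1$ we could reach cost
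$(1+\delta)\opt+\alpha\pmax$ in time $f(\delta)(mn)^{O(1)}$, with $f$
computable. Choosing $\delta<(1-\alpha)/k$ would solve \textsc{Set Cover}
in FPT time with respect to $k$, giving $\mathrm{FPT}=\mathrm{W}[2]$.

\section{Conclusions}

Under SETH, the infimum of the approximation ratios achievable for \SB{} in
time $\tilde O(n^k)$ is $1+\frac1{k+1}$, for every integer $k\ge1$. This is
so both for Borda with uniform-all-or-nothing prices and for arbitrary
scoring vectors with arbitrary prices.

We have not determined whether this infimum is attained in general. In
other words, if the ratio is allowed to equal $1+\eps$ and $1/\eps$ is an
integer, then our results only place the exponent between $1/\eps-1$ and
$1/\eps$. A related open question is whether the term $\delta\opt$ in
Theorem~\ref{thm:additive} can be removed, that is, whether cost
$\opt+\pmax$ is achievable in polynomial time for all prices.

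\appendix

\section{Solving the Linear Programs in Nearly Linear Time}\label{app:lp}

We prove Lemma~\ref{lem:lp} by column generation, followed by a halving
procedure in the spirit of Beling and Megiddo~\cite{BM98}. We use the
following result~\cite[Theorem~6.4.9]{GLS88}. Let a polyhedron be given by
a separation oracle, together with a bound on the encoding length of each
of its defining inequalities. Then a deterministic algorithm maximizes a
linear function over it, or reports that the problem is infeasible or
unbounded. Its running time and number of oracle calls are polynomial in
the dimension, the given bound, and the encoding length of the objective.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
  For a choice $\bs$ of one option per voter, let
  $\kappa(\bs)=\sum_v\kappa_{v,s_v}$ and $a(\bs)=\sum_v a_{v,s_v}$. Every
  fractional choice is a convex combination of integral ones. So our
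  program is equivalent to minimizing $\sum_\bs\omega_\bs\kappa(\bs)$ over
  probability distributions $\omega$ with $\sum_\bs\omega_\bs a(\bs)\ge b$.
  The dual of this program has $d+1$ variables:
  \[
    \max\ b\cdot y+\tau\quad\text{s.t.}\quad y\ge0,\qquad
    \tau+y\cdot a(\bs)\le\kappa(\bs)\ \text{ for all }\bs .
  \]
  The dual is feasible, and each of its inequalities has $\poly(\Lambda)$
  bits. To separate, we minimize $\kappa_{v,s}-y\cdot a_{v,s}$ for each
  voter independently. So we can solve the dual in time $n\poly(\Lambda)$.
  If it is unbounded, our program is infeasible.

  Otherwise, let $\bs^1,\dots,\bs^J$, where $J\le\poly(\Lambda)$, be the
  choices whose inequalities the oracle returned. All the oracle's answers
  remain valid if we delete the inequalities of the other choices, so this
  deletion does not change the dual optimum. By duality, some convex
  combination of $\bs^1,\dots,\bs^J$ is optimal for our program.

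  It remains to reduce the number of fractional voters. We maintain a set
  of \emph{closed} voters, whose options are fixed, and a partition of the
  other voters into blocks. In the \emph{block program}, each block selects
  a distribution on $\{1,\dots,J\}$, where index $j$ means that all its
  voters follow $\bs^j$. The objective and the $d$ inequalities are as in
  the original program. We keep the invariant that the two programs have
  the same optimum. It holds at the start, when all voters form one block.

  In each round we split every block with two or more voters into two
  halves, whose sizes differ by at most one. This preserves the invariant.
  Then we compute an optimal vertex of the block program. The number of
  positive variables at a vertex is at most the number of blocks plus $d$,
  so all but at most $d$ blocks select a single index. We close the voters
  in these single-index blocks, which again preserves the invariant.

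  After $\lceil\log_2n\rceil+1$ rounds, at most $d$ blocks remain and each
  is a single voter. The last vertex is then the required solution. Every
  block program has at most $2d+2$ blocks and integer data of absolute
  value at most $(n+1)M$. It can be set up in time $n\poly(\Lambda)$ and
  solved in time $\poly(\Lambda)$, and its vertices have $\poly(\Lambda)$
  bits.
\end{proof}

\end{document}
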